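# Semi-stability of the cokernels of generic morphisms

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. A simple example
3. The Harder–Narasimhan polygon of the generic cokernel
4. Spaces of morphisms in an abelian category
5. Test systems in terms of sheaves
6. Proof of the main theorem
7. Applications

## 1. Introduction

### 1.1 Sheaves presented by morphisms

Let $X$ be a smooth connected complex projective variety of dimension $d\ge1$, with an ample line bundle $\mathcal O(1)$. Let $E_1,\dots,E_r,F_1,\dots,F_s$ be coherent sheaves on $X$. For $\theta=(m_1,\dots,m_r,n_1,\dots,n_s)\in\mathbb N^{r+s}$, put
$$\mathcal E_\theta=\bigoplus_i E_i\otimes\mathbb C^{m_i},\qquad \mathcal F_\theta=\bigoplus_l F_l\otimes\mathbb C^{n_l},\qquad W_\theta=\operatorname{Hom}(\mathcal E_\theta,\mathcal F_\theta).$$
Drézet [8] and Drézet–Trautmann [10] construct quotients of open subsets of $W_\theta$ in order to describe moduli spaces of sheaves by means of cokernels. To know when this can work, one must answer the following question: *for which $\theta$ is the cokernel of the generic morphism semi-stable?* Throughout, semi-stability of sheaves means slope semi-stability.

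On $\mathbb P^2$, the existence of semi-stable sheaves is decided by the theorem of Drézet and Le Potier [9]. It consists of inequalities, each attached to an exceptional bundle and valid on an interval of slopes. There is an algorithm on Hirzebruch surfaces [4]. These results rely on the vanishing of groups $\operatorname{Ext}^2$.

On $\mathbb P^n$, results are known for particular classes of morphisms: cokernels of rank $n$ [1], syzygy bundles [2], Steiner bundles [14], and matrices of forms of a single degree [5]. I know of no earlier criterion covering all morphisms between sums of line bundles, even on $\mathbb P^3$.

We prove a criterion of Drézet–Le Potier type on every $X$ and for any number of summands. It is necessary for every $\theta$, and it is sufficient for all large multiples of $\theta$.

### 1.2 Test systems

Let $\mu=p/q$ be a rational number, with $q>0$. For a coherent sheaf $\mathcal U$, put
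$$\delta_\mu(\mathcal U)=\deg\mathcal U-\mu\operatorname{rk}\mathcal U,\qquad h_\mu(\mathcal U)=\min\{\delta_\mu(Q): Q\text{ a quotient of }\mathcal U\}\le0 .$$
By the *slopes* of $\mathcal U$ we mean the slopes of the Harder–Narasimhan factors of $\mathcal U/\text{torsion}$. Thus a torsion sheaf has no slopes. A torsion-free sheaf of slope $\mu$ is semi-stable exactly when $h_\mu$ vanishes on it.

**Definition 1.** A *$\mu$-system* $Y$ is a family of morphisms $e_i:E_i\to E'_i$ and $f_l:F_l\to F'_l$ such that:

- (a) the sheaves $E'_i$ and $F'_l$ are reflexive (possibly zero), and their slopes are $<\mu$;
- (b) the slopes of $\operatorname{coker}e_i$ and $\operatorname{coker}f_l$ are $>\mu$;
- (c) for every $u:E_i\to F_l$ there is $u':E'_i\to F'_l$ with $f_lu=u'e_i$.

We attach to $Y$ the linear form
$$\Lambda_{Y,\mu}(\theta)=\sum_l n_l\,\delta_\mu(F'_l)-\sum_i m_i\,\delta_\mu(E'_i).$$

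The notion of a $\mu$-system does not involve $\theta$, and a given system remains one for an open interval of values of $\mu$. For fixed $\mu$ there are only finitely many forms $\Lambda_{Y,\mu}$ (Proposition 5.1). Let
$$\lambda_\mu(\theta)=\min_Y\Lambda_{Y,\mu}(\theta).$$

**Theorem 1.1.** *There is a constant $C$, depending only on the sheaves $E_i,F_l$ on the polarized variety $X$ and on $\mu$, such that the following hold for every $\theta$.*

1. *Every $\phi\in W_\theta$ satisfies $h_\mu(\operatorname{coker}\phi)\le\lambda_\mu(\theta)$.*
2. *The generic $\phi\in W_\theta$ satisfies $h_\mu(\operatorname{coker}\phi)\ge\lambda_\mu(\theta)-C$.*
3. *The generic $\phi\in W_{N\theta}$ satisfies*
$$h_\mu(\operatorname{coker}\phi)=N\lambda_\mu(\theta)$$
*as soon as $N>qC$, and also as soon as $N>q\,|h_\mu(\mathcal E_\theta)|+q\,|h_\mu(\mathcal F_\theta)|$.*
4. *Put $R=\operatorname{rk}\mathcal F_\theta$. The minimum $\lambda_\mu(\theta)$ is attained by an invariant system with*
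$$\operatorname{rk}E'_i\le\operatorname{rk}E_i+qR\,|h_\mu(E_i)|,\qquad \operatorname{rk}F'_l\le\operatorname{rk}F_l+qR\,|h_\mu(F_l)|.$$

A system is called *invariant* if it is isomorphic to its pull-back by every automorphism of $X$ that preserves the numerical class of $\mathcal O(1)$ and the isomorphism class of each $E_i$ and $F_l$.

Suppose now that the $E_i$ and $F_l$ are vector bundles, and that the slopes of the $E_i$ are $<\mu$. Call $\phi$ *$\mu$-good* if it is injective and its cokernel is either zero or torsion-free and semi-stable of slope $\mu$. Consider the rational polyhedral cone
$$\mathcal C_\mu=\{\theta\in\mathbb R_{\ge0}^{r+s}:\ \delta_\mu(\mathcal E_\theta)=\delta_\mu(\mathcal F_\theta),\ \ \Lambda_{Y,\mu}(\theta)\ge0\text{ for every $\mu$-system }Y\},$$
where the equation is extended linearly to real $\theta$.

**Theorem 1.2.** *There is an integer $N_0$, independent of $\theta$, such that the following are equivalent for $0\neq\theta\in\mathbb N^{r+s}$.*

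1. *For some $N\ge1$, the space $W_{N\theta}$ contains a $\mu$-good morphism.*
2. *For every $N\ge N_0$, the generic element of $W_{N\theta}$ is $\mu$-good.*
3. *$\theta\in\mathcal C_\mu$.*
4. *There are $\phi_k\in W_{\theta_k}$ with $\theta_k/|\theta_k|\to\theta/|\theta|$ and $h_\mu(\operatorname{coker}\phi_k)/|\theta_k|\to0$.*

*Moreover, there is $\theta_0\in\mathcal C_\mu$ such that the generic element of $W_\theta$ is $\mu$-good for every integral $\theta\in\theta_0+\mathcal C_\mu$.*

For sums of line bundles of arbitrary degrees on $\mathbb P^n$, the inequalities come from homogeneous bundles (§7.2).

The results have two limits. One cannot always take $N=1$ in Theorem 1.1 (Chapter 2). Also, we bound the ranks of the systems that must be tested, but we do not list these systems.

### 1.3 Plan of the following chapters

Chapter 2 recalls the linear algebra statement that serves as a model.

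Chapter 3 shows that the Harder–Narasimhan polygon of the generic cokernel in $W_{N\theta}$ is divisible by $N$.

Chapter 4 proves a min–max statement in an abelian category with a length function.

Chapter 5 connects the two. After tilting at the slope $\mu$, as in [13] and [3], the function $q\delta_\mu$ becomes a length. The instability of a cokernel then becomes the corank of a morphism.

Chapter 6 proves Theorem 1.1. Chapter 7 proves Theorem 1.2 and gives applications.

Three devices are adapted from the theory of spaces of matrices. The use of a division algebra in Proposition 3.3 and the increasing sequence in Proposition 4.1 follow Ivanyos, Qiao and Subrahmanyam [16]. The descending induction of §6.2 follows Derksen and Makam [7].

## 2. A simple example

Let $A$ and $B$ be finite-dimensional vector spaces, and let $H\subset\operatorname{Hom}(A,B)$ be a subspace. For each subspace $A'\subset A$, every element of $H\otimes M_N(\mathbb C)$ has a kernel of dimension at least $N(\dim A'-\dim HA')$. The converse is known ([12], [16]; related formulas for representations of quivers and algebras are in [6] and [11]).

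**Proposition 2.1.** *For large $N$, the kernel of the generic element of $H\otimes M_N(\mathbb C)$ has dimension $N\max_{A'}(\dim A'-\dim HA')$.*

We shall not use this statement. The $\mu$-systems play the role of the pairs $(A',HA')$.

The classical example showing that $N=1$ does not suffice carries over to sheaves. On $\mathbb P^3$, take $E_1=T(-1)$ and $F_1=\Lambda^2E_1$. The morphisms $E_1\to F_1$ are the exterior products with sections of $E_1$. On a fibre they are the skew-symmetric $3\times3$ matrices. So for $\theta=(1,1)$ the generic cokernel has positive rank, and $h_\mu<0$ for large $\mu$.

On the other hand, the matrix
$$\begin{pmatrix}0&Z&-Y\\-Z&0&I\\Y&-I&0\end{pmatrix},\qquad Y,Z\in M_2(\mathbb C),$$
is invertible when $YZ-ZY$ is. So the generic cokernel for $2\theta$ is a torsion sheaf, and $h_\mu=0$.

## 3. The Harder–Narasimhan polygon of the generic cokernel

### 3.1 Notation

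Let $\mathsf T_\mu$ be the class of sheaves whose slopes are all $>\mu$. It contains the torsion sheaves and is closed under quotients and extensions. On $\mathsf T_\mu$ we have $\delta_\mu\ge0$, with equality only for sheaves supported in codimension $\ge2$.

Let $\mathsf F_\mu$ be the class of torsion-free sheaves whose slopes are all $\le\mu$. It is closed under subsheaves. On $\mathsf F_\mu$ we have $\delta_\mu\le0$, with equality only for the zero sheaf and the semi-stable sheaves of slope $\mu$.

Each sheaf $\mathcal U$ has a unique subsheaf $\mathcal U^{>\mu}\in\mathsf T_\mu$ with quotient in $\mathsf F_\mu$, and this subsheaf is functorial. Intersecting an arbitrary subsheaf with $\mathcal U^{>\mu}$ gives the following.

**Lemma 3.1.** *Let $r_j$ and $\mu_j$ be the ranks and slopes of the Harder–Narasimhan factors of $\mathcal U/\mathrm{torsion}$. Then*
$$h_\mu(\mathcal U)=\delta_\mu(\mathcal U/\mathcal U^{>\mu})=\sum_{\mu_j\le\mu}r_j(\mu_j-\mu).$$
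*If $\mu$ is not a slope of $\mathcal U$ and $\delta_\mu(\mathcal U/\mathcal G)=h_\mu(\mathcal U)$, then $\mathcal G=\mathcal U^{>\mu}$ outside a subset of codimension $\ge2$.*

The *polygon* of $\mathcal U$ is the convex polygon with vertices $(\operatorname{rk},\deg)(\mathcal U/\mathcal U^{>\mu})$, for $\mu\in\mathbb Q$. By the lemma, it carries the same information as the continuous function $\mu\mapsto h_\mu(\mathcal U)$.

### 3.2 The generic polygon

**Proposition 3.2.** *Fix $\theta$.*

1. *For $N\ge1$ and $\phi\in W_{N\theta}$, the polygon of $\operatorname{coker}\phi$, divided by $N$, lies in a bounded set independent of $N$ and $\phi$.*
2. *There is a dense open subset $W^0_\theta\subset W_\theta$ on which this polygon is constant. On $W^0_\theta$, every function $\phi\mapsto h_\mu(\operatorname{coker}\phi)$ takes its maximal value.*

*Proof.* Let $\mathcal U=\operatorname{coker}\phi$ and $Q=\mathcal U/\mathcal U^{>\mu}$. Since $Q$ is a quotient of $\mathcal F_{N\theta}$, we have $\operatorname{rk}Q\le N\operatorname{rk}\mathcal F_\theta$ and $\deg Q\ge Nh_0(\mathcal F_\theta)$. By convexity, $\deg Q\le\max(0,\deg\mathcal U)$. Finally,
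$$\deg\mathcal U=N\deg\mathcal F_\theta-\deg(\operatorname{im}\phi)\le N\bigl(\deg\mathcal F_\theta-h_0(\mathcal E_\theta)\bigr).$$
This proves 1.

Fix $\mu$ and $c<0$. We have $h_\mu(\operatorname{coker}\phi)\le c$ exactly when the image of $\phi$ maps to zero in some quotient $Q$ of $\mathcal F_\theta$ with $\delta_\mu(Q)\le c$. This quotient can be taken torsion-free.

By Grothendieck's lemma [15, Lemma 1.7.9], the torsion-free quotients of a fixed sheaf whose slope is bounded above form a bounded family. So finitely many Quot schemes suffice. They are projective, and the vanishing of $\mathcal E_\theta\to Q$ is a closed condition on $(\phi,Q)$. Hence the set where $h_\mu\le c$ is closed, and $h_\mu$ takes its maximal value on a dense open subset.

By 1, only finitely many polygons occur on $W_\theta$. Finitely many values of $\mu$ distinguish them. Let $W^0_\theta$ be the intersection of the corresponding open subsets. The polygon is constant on it. Every $h_\mu$ is maximal on it, because $W^0_\theta$ meets every dense open subset. □

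Write $h_\mu(\theta)$ for the value of $h_\mu(\operatorname{coker}\phi)$ on $W^0_\theta$. Taking direct sums of morphisms gives
$$h_\mu(\theta+\theta')\ge h_\mu(\theta)+h_\mu(\theta').\tag{1}$$

### 3.3 Divisibility

**Proposition 3.3.** *For $\phi\in W^0_{N\theta}$, the vertices of the polygon of $\operatorname{coker}\phi$ lie in $N\mathbb Z^2$. In particular, $h_\mu(N\theta)\in\frac Nq\mathbb Z$.*

*Proof.* Choose a countable algebraically closed field $k\subset\mathbb C$ over which $X$, $\mathcal O(1)$ and the sheaves are defined. Take $x,y\in\mathbb C$ algebraically independent over $k$, and put $K=k(x,y)$. Let $\zeta$ be a primitive $N$-th root of unity, and let $D$ be the $K$-algebra generated by $a,b$ with
$$a^N=x,\qquad b^N=y,\qquad ab=\zeta ba.$$
It is a central division algebra of dimension $N^2$. Fix an isomorphism $D\otimes_K\mathbb C\simeq M_N(\mathbb C)$.

The space $W_\theta(k)\otimes_kD$ is a $K$-form of $W_{N\theta}=W_\theta\otimes M_N(\mathbb C)$. It is therefore Zariski dense, and contains a point $\phi$ of $W^0_{N\theta}$. It suffices to treat this point.

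Left multiplication by $\phi$ defines a morphism
$$\mathcal E_{\theta,k}\otimes_kD\longrightarrow\mathcal F_{\theta,k}\otimes_kD$$
of sheaves of right $D$-modules on $X_K$. Its cokernel $\mathcal V$ satisfies $\mathcal V_{\mathbb C}\simeq(\operatorname{coker}\phi)^{\oplus N}$.

We claim that every coherent sheaf $\mathcal G$ of $D$-modules on $X_K$ has rank and degree divisible by $N^2$. Since $X(k)$ is dense in $X_K$, the sheaf $\mathcal G$ is locally free at some $K$-point. Its fibre there is a $D$-module, so $N^2$ divides $\operatorname{rk}\mathcal G$. The cohomology groups of $\mathcal G(j)$ are also $D$-modules, so $N^2$ divides $\chi(\mathcal G(j))$. By Riemann–Roch, $\deg\mathcal G$ is the $(d-1)$-th finite difference of
$$j\mapsto\chi(\mathcal G(j))-\operatorname{rk}\mathcal G\cdot\chi(\mathcal O(j)).$$
This proves the claim.

The subsheaf $\mathcal V^{>\mu}$ is preserved by endomorphisms, hence by $D$. Its formation commutes with extension of the base field [15, §§1.3, 1.6]. Apply the claim to $\mathcal V/\mathcal V^{>\mu}$ and divide by $N$. □

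**Corollary 3.4.** *For given $\mu$ and $\theta$, there is $N_1\ge1$ such that $h_\mu(tN_1\theta)=t\,h_\mu(N_1\theta)$ for all $t\ge1$.*

*Proof.* The numbers $h_\mu(N\theta)/N$ lie in the finite set $\frac1q\mathbb Z\cap[h_\mu(\mathcal F_\theta),0]$. Choose $N_1$ giving the largest one, and use (1). □

## 4. Spaces of morphisms in an abelian category

### 4.1 Covers

Let $\mathcal A$ be an essentially small $\mathbb C$-linear abelian category. Let $\rho$ be a function from its objects to $\mathbb N$, additive on short exact sequences. Suppose given objects $A_i$ and $B_l$, finite-dimensional spaces $H_{li}$, and linear maps $H_{li}\to\operatorname{Hom}(A_i,B_l)$. An element of
$$W_\theta=\bigoplus_{i,l}H_{li}\otimes\operatorname{Hom}(\mathbb C^{m_i},\mathbb C^{n_l})$$
defines a morphism from $A=\bigoplus A_i\otimes\mathbb C^{m_i}$ to $B=\bigoplus B_l\otimes\mathbb C^{n_l}$.

**Definition 2.** A *cover* is a family of subobjects $S_i\subset A_i$ and $Z_l\subset B_l$ such that $u(S_i)\subset Z_l$ for all $u\in H_{li}$. Its *excess* is
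$$\sum_i m_i\rho(S_i)-\sum_l n_l\rho(Z_l).$$

The objects with $\rho=0$ form a Serre subcategory. Let $\overline{\mathcal A}$ be the quotient. Its nonzero objects have $\rho\ge1$, so all its objects have finite length.

Every cover in $\overline{\mathcal A}$ lifts to a cover in $\mathcal A$ with the same excess. Indeed, lift the subobjects arbitrarily, and add $\sum_{i,u}u(S_i)$ to the lift of $Z_l$.

### 4.2 The min–max statement

**Proposition 4.1.** *Let $\phi\in W_\theta$ and $\kappa=\rho(\ker\phi)$. Suppose that $\rho(\ker\Psi)\ge t\kappa$ for all $t\ge1$ and all $\Psi\in W_{t\theta}$. Then some cover has excess at least $\kappa$.*

*Proof.* We work in $\overline{\mathcal A}$. Let $\psi_1,\dots,\psi_w$ span $W_\theta$. We define $\Psi_j\in W_{t_j\theta}$ recursively, and write $\pi:A^{t_j}\to A$ for the first projection. Put $t_1=1$ and $\Psi_1=\phi$. Put $t_{j+1}=1+wt_j$ and
$$\Psi_{j+1}(x,y_1,\dots,y_w)=\Bigl(\phi x-\sum_{a}\psi_a\pi y_a,\ \Psi_jy_1,\ \dots,\ \Psi_jy_w\Bigr).$$
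Let
$$K_j=\pi(\ker\Psi_j)\subset A,\qquad U_j=\sum_a\psi_a(K_j)\subset B.$$
Then $K_1=\ker\phi$ and $K_{j+1}=\phi^{-1}(U_j)$. So the sequence $(K_j)$ is increasing.

The snake lemma gives an exact sequence
$$0\to\ker\phi\to\ker\Psi_{j+1}\to(\ker\Psi_j)^{w}\xrightarrow{\ \partial\ }\operatorname{coker}\phi,$$
and the image of $\partial$ is the image of $U_j$ in $\operatorname{coker}\phi$. By induction, this sequence shows that $\rho(\ker\Psi_j)\le t_j\kappa$ for all $j$. The hypothesis forces equality for all $j$. Hence $\partial=0$, that is, $U_j\subset\operatorname{im}\phi$.

By finite length, the two sequences stabilize, at subobjects $K$ and $U$. We have $K=\phi^{-1}(U)$ and $U\subset\operatorname{im}\phi$. Therefore
$$\kappa=\rho(K)-\rho(U).$$

Let $S_i$ be the sum of the images of $K$ under the $m_i$ projections $A\to A_i$, and put $Z_l=\sum_i\sum_{u\in H_{li}}u(S_i)$. This is a cover, and $K\subset\bigoplus S_i\otimes\mathbb C^{m_i}$. Since $W_\theta$ is spanned by the matrices with a single nonzero entry,
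$$U=\sum_{\psi\in W_\theta}\psi(K)=\bigoplus_l Z_l\otimes\mathbb C^{n_l}.$$
So the excess of the cover is at least $\rho(K)-\rho(U)=\kappa$. □

**Lemma 4.2.** *In $\overline{\mathcal A}$, there is a smallest cover among those of maximal excess.*

*Proof.* The sum and the intersection of two covers are covers. Their excesses add up to the sum of the two original excesses. So the covers of maximal excess are closed under intersection, and we conclude by finite length. □

## 5. Test systems in terms of sheaves

### 5.1 The inequality attached to a system

**Proposition 5.1.** *Let $Y$ be a $\mu$-system.*

1. *We have $h_\mu(E_i)\le\delta_\mu(E'_i)\le0$ and $h_\mu(F_l)\le\delta_\mu(F'_l)\le0$. In particular, only finitely many forms $\Lambda_{Y,\mu}$ occur.*
2. *Every $\phi\in W_\theta$ satisfies $h_\mu(\operatorname{coker}\phi)\le\Lambda_{Y,\mu}(\theta)$.*

*Proof.* By (b),
$$\delta_\mu(E'_i)=\delta_\mu(\operatorname{im}e_i)+\delta_\mu(\operatorname{coker}e_i)\ge h_\mu(E_i),$$
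and $\delta_\mu(E_i')\le0$ by (a). The same holds for $F'_l$. These numbers lie in $\frac1q\mathbb Z$, which proves 1.

Put $\mathcal E'=\bigoplus E'_i\otimes\mathbb C^{m_i}$ and $\mathcal F'=\bigoplus F'_l\otimes\mathbb C^{n_l}$. Let $e:\mathcal E_\theta\to\mathcal E'$ and $f:\mathcal F_\theta\to\mathcal F'$ be the induced maps. By (c), there is $\phi':\mathcal E'\to\mathcal F'$ with $f\phi=\phi'e$.

Let $Q$ be the image of $\operatorname{coker}\phi\to\operatorname{coker}\phi'$, and let $P$ be the cokernel of this map. Then $P$ is also the cokernel of $\operatorname{coker}e\to\operatorname{coker}f$, so $P\in\mathsf T_\mu$. By additivity,
$$\delta_\mu(Q)=\Lambda_{Y,\mu}(\theta)+\delta_\mu(\ker\phi')-\delta_\mu(P)\le\Lambda_{Y,\mu}(\theta).\tag{2}$$
This proves 2. □

### 5.2 The tilted category

The pair $(\mathsf T_\mu,\mathsf F_\mu)$ is a torsion pair. By [13, Ch. I, §2], the complexes $Z\in D^b(X)$ with
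$$\mathcal H^{-1}(Z)\in\mathsf F_\mu,\qquad \mathcal H^0(Z)\in\mathsf T_\mu,\qquad \mathcal H^j(Z)=0\ \text{ otherwise}$$
form an abelian category $\mathcal A$. Its short exact sequences are the exact triangles with vertices in $\mathcal A$. The function
$$\rho(Z)=q\,\delta_\mu(\mathcal H^0Z)-q\,\delta_\mu(\mathcal H^{-1}Z)$$
is additive and takes values in $\mathbb N$. The functor $\mathcal H^0$ is right exact on $\mathcal A$, so $\mathsf F_\mu[1]$ is closed under quotients.

We apply Chapter 4 to
$$A_i=(E_i/E_i^{>\mu})[1],\qquad B_l=(F_l/F_l^{>\mu})[1],\qquad H_{li}=\operatorname{Hom}(E_i,F_l).$$
Thus $\rho(A)=q|h_\mu(\mathcal E_\theta)|$ and $\rho(B)=q|h_\mu(\mathcal F_\theta)|$. For $\phi\in W_\theta$, write $\phi_{\mathcal A}:A\to B$ for the induced morphism.

**Lemma 5.2.** *We have $\rho(\operatorname{coker}\phi_{\mathcal A})=-q\,h_\mu(\operatorname{coker}\phi)$.*

*Proof.* The cokernel of $\phi_{\mathcal A}$ has the form $Q[1]$ with $Q\in\mathsf F_\mu$. For $G\in\mathsf F_\mu$, the morphisms $Q\to G$ correspond to the morphisms $\mathcal F_\theta\to G$ that vanish on the image of $\phi$. Hence $Q=\mathcal U/\mathcal U^{>\mu}$, where $\mathcal U=\operatorname{coker}\phi$. Now apply Lemma 3.1. □

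### 5.3 The system attached to a cover

For $G\in\mathsf F_\mu$, let $G^\natural$ be the double dual of the quotient of $G$ by its Harder–Narasimhan factor of slope $\mu$ (taken to be zero if there is none). This construction is functorial. The slopes of $G^\natural$ are $<\mu$, and $\delta_\mu(G^\natural)=\delta_\mu(G)$. The cokernel of $G\to G^\natural$ is supported in codimension $\ge2$.

Given a cover in $\mathcal A$, write $A_i/S_i=G_i[1]$ and $B_l/Z_l=G'_l[1]$. Put $E'_i=G_i^\natural$ and $F'_l=(G'_l)^\natural$, with the natural maps from $E_i$ and $F_l$.

**Proposition 5.3.** *These maps form a $\mu$-system $Y$. If the cover has excess $\varepsilon$, then*
$$-q\,\Lambda_{Y,\mu}(\theta)=\rho(B)-\rho(A)+\varepsilon.\tag{3}$$
*Up to isomorphism, $Y$ depends only on the image of the cover in $\overline{\mathcal A}$.*

*Proof.* Condition (a) is clear. The cohomology sequence of $S_i\to A_i\to G_i[1]$ identifies the cokernel of $E_i\to G_i$ with $\mathcal H^0(S_i)\in\mathsf T_\mu$. The same holds for $F_l$, and (b) follows.

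By the definition of a cover, each $u\in H_{li}$ induces a map $G_i\to G'_l$. This gives (c).

Formula (3) follows from the equalities $-q\delta_\mu(E'_i)=\rho(A_i)-\rho(S_i)$ and $-q\delta_\mu(F'_l)=\rho(B_l)-\rho(Z_l)$.

For the last assertion, compare two lifts with their sum. It is then enough to treat $S_i\subset\tilde S_i$, where $Z=\tilde S_i/S_i$ satisfies $\rho(Z)=0$. We have an exact sequence
$$0\to\mathcal H^{-1}Z\to G_i\to\tilde G_i\to\mathcal H^0Z\to0 .$$
Here $\mathcal H^{-1}Z$ is zero or semi-stable of slope $\mu$, and $\mathcal H^0Z$ is supported in codimension $\ge2$. So $G_i^\natural\to\tilde G_i^\natural$ is an isomorphism outside codimension 2. Both sheaves are reflexive, so it is an isomorphism. The same argument applies to the $Z_l$. □

## 6. Proof of the main theorem

Part 1 of Theorem 1.1 is Proposition 5.1.

### 6.1 Equality for one multiple

Choose $N_1$ as in Corollary 3.4, and let $\phi\in W^0_{N_1\theta}$. By Lemma 5.2, every $\Psi\in W_{tN_1\theta}$ satisfies
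$$\rho(\operatorname{coker}\Psi_{\mathcal A})\ge t\,\rho(\operatorname{coker}\phi_{\mathcal A}).$$
By additivity, the same inequality holds for the kernels. So Proposition 4.1, applied to $N_1\theta$, gives a cover of excess at least $\rho(\ker\phi_{\mathcal A})$. By (3), its system $Y$ satisfies
$$-q\,\Lambda_{Y,\mu}(N_1\theta)\ge\rho(\operatorname{coker}\phi_{\mathcal A})=-q\,h_\mu(N_1\theta).$$
Together with part 1, this gives
$$h_\mu(tN_1\theta)=tN_1\lambda_\mu(\theta)\qquad\text{for all }t\ge1.\tag{4}$$

It also shows that $\lambda_\mu(\theta)$ is attained by the system of some cover. By (3), it is then attained by the system of every cover of maximal excess.

### 6.2 Parts 2 and 3

The function $\lambda_\mu$ is the minimum of finitely many rational linear forms. Subdivide $\mathbb R_{\ge0}^{r+s}$ into finitely many rational simplicial cones on which it is linear. By (4), each cone has integral generators $\theta_j$ with $h_\mu(\theta_j)=\lambda_\mu(\theta_j)$.

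An integral point of such a cone can be written $\theta=\sum k_j\theta_j+\eta$, with $k_j\in\mathbb N$ and with $\eta$ in a fixed finite set of integral points of the cone. By (1),
$$\lambda_\mu(\theta)-h_\mu(\theta)\le\lambda_\mu(\eta)-h_\mu(\eta).$$
Let $C$ be the largest of these finitely many bounds. This proves part 2.

By Proposition 3.3, the difference $N\lambda_\mu(\theta)-h_\mu(N\theta)$ lies in $\frac Nq\mathbb Z\cap[0,C]$. So it vanishes for $N>qC$.

For the second bound in part 3, let $A$ and $B$ be the objects attached to $\theta$, and put
$$v_N=\max_{\phi\in W_{N\theta}}\rho(\operatorname{im}\phi_{\mathcal A})=N\rho(B)+q\,h_\mu(N\theta),\qquad v=\rho(B)+q\lambda_\mu(\theta).$$
The integer $v_N$ is divisible by $N$, and $0\le v_N\le Nv$. By (4), we have $v_N=Nv$ for arbitrarily large $N$.

Deleting one row and one column of blocks from an element of $W_\theta\otimes M_{N+1}(\mathbb C)$ shows that
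$$v_N\ge v_{N+1}-\rho(A)-\rho(B).$$
Suppose that $v_{N+1}=(N+1)v$ and $N>\rho(A)+\rho(B)$. Then $v_N>Nv-N$, and so $v_N=Nv$. Descending induction completes the proof of part 3.

**Corollary 6.1.** *For each $\theta$ there is a polygon $\Pi$ with integral vertices such that, for all large $N$, the generic cokernel in $W_{N\theta}$ has polygon $N\Pi$. In particular, $\lambda_\mu(\theta)$ is continuous in $\mu$.*

*Proof.* By Propositions 3.2 and 3.3, the generic polygons divided by $N$ form a finite set. Finitely many values of $\mu$ distinguish its elements. Apply part 3 to these values. □

### 6.3 Part 4

Take the smallest cover of maximal excess in $\overline{\mathcal A}$, given by Lemma 4.2. By §6.1, its system attains $\lambda_\mu(\theta)$. An automorphism of $X$ as in §1.2 induces an exact autoequivalence of $\mathcal A$ preserving $\rho$. It permutes the covers and preserves their excess, so it fixes this cover. By Proposition 5.3, the system is invariant.

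It remains to bound the ranks. If $R=0$, then $\lambda_\mu(\theta)=0$ and the zero system works. So assume $R\ge1$.

Choose $N$ as in Corollary 6.1, let $\phi\in W^0_{N\theta}$, and put $\mathcal U=\operatorname{coker}\phi$. Then $h_{\mu'}(\mathcal U)=N\lambda_{\mu'}(\theta)$ for every rational $\mu'$. The slopes of $\mathcal U$ have denominators at most $R$, so none of them lies in the open interval $(\mu,\mu+\frac1{qR})$. Choose rational numbers
$$\mu<\mu'<\nu<\mu+\frac1{qR},$$
and an invariant $\mu'$-system $Y$ attaining $\lambda_{\mu'}(\theta)$.

We use the notation of the proof of Proposition 5.1, for the vector $N\theta$ and the slope $\mu'$. Since $\delta_{\mu'}(Q)\ge h_{\mu'}(\mathcal U)=\Lambda_{Y,\mu'}(N\theta)$, equality holds in (2). Therefore:

- $\phi'$ is injective;
- $P$ is supported in codimension $\ge2$;
- $\delta_{\mu'}(Q)=h_{\mu'}(\mathcal U)$.

By Lemma 3.1, the sheaf $\mathcal G=\ker(\mathcal U\to Q)$ agrees with $\mathcal U^{>\mu'}=\mathcal U^{>\nu}$ outside codimension 2. So $\mathcal G\in\mathsf T_\nu$.

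Put $L=\operatorname{coker}e$ and $L'=\operatorname{coker}f$. The map $\phi'^{-1}f$ induces a surjection
$$\mathcal G=f^{-1}(\phi'\mathcal E')/\phi(\mathcal E_{N\theta})\longrightarrow\ker(L\to L').$$
So this kernel is contained in $L^{>\nu}$. The map $L\to L'$ is surjective outside codimension 2. Hence $L/L^{>\nu}\to L'/L'^{>\nu}$ is an isomorphism outside codimension 2.

Replace each $E'_i$ by the inverse image in $E'_i$ of $(\operatorname{coker}e_i)^{>\nu}$, and do the same for each $F'_l$. These subsheaves are saturated, hence reflexive. By functoriality they form an invariant $\mu'$-system. By the preceding paragraph, the value of $\Lambda_{Y,\mu'}(\theta)$ is unchanged. For the new system,
$$(\nu-\mu')\operatorname{rk}(\operatorname{coker}e_i)\le\delta_{\mu'}(\operatorname{coker}e_i)=\delta_{\mu'}(E'_i)-\delta_{\mu'}(\operatorname{im}e_i)\le|h_{\mu'}(E_i)|,$$
and likewise for $f_l$.

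Now let $\mu'\to\mu$ and $\nu\to\mu+\frac1{qR}$. Since ranks are integers, the bounds of part 4 eventually hold. The slopes of the $E'_i$ and $F'_l$ then have bounded denominators. They are $<\mu'$, so they are eventually $\le\mu$.

Applying $\natural$ at the slope $\mu$ gives an invariant $\mu$-system that satisfies the same rank bounds. As the ranks are bounded, the value of its form at $\theta$ is
$$\lambda_{\mu'}(\theta)+o(1)=\lambda_\mu(\theta)+o(1).$$
This value lies in $\frac1q\mathbb Z$, so it eventually equals $\lambda_\mu(\theta)$. Theorem 1.1 is proved. □

## 7. Applications

In this chapter the $E_i$ and $F_l$ are vector bundles, and the slopes of the $E_i$ are $<\mu$.

### 7.1 The cone of semi-stable cokernels

**Lemma 7.1.** *Suppose that $\delta_\mu(\mathcal E_\theta)=\delta_\mu(\mathcal F_\theta)$. Then $\phi\in W_\theta$ is $\mu$-good if and only if $h_\mu(\operatorname{coker}\phi)=0$.*

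*Proof.* A $\mu$-good morphism clearly has $h_\mu=0$. Conversely, let $\mathcal U=\operatorname{coker}\phi$ and suppose that $h_\mu(\mathcal U)=0$. Then
$$\delta_\mu(\ker\phi)=\delta_\mu(\mathcal U)\ge0.$$
The slopes of $\mathcal E_\theta$ are $<\mu$, so $\ker\phi=0$ and $\delta_\mu(\mathcal U)=0$. Thus every subsheaf of $\mathcal U$ has $\delta_\mu\le0$.

In particular, the torsion of $\mathcal U$ is supported in codimension $\ge2$. It therefore vanishes, because $\mathcal U$ has homological dimension at most 1. □

*Proof of Theorem 1.2.* The theorem concerns vectors $\theta$ of virtual slope $\mu$, that is, with $\delta_\mu(\mathcal E_\theta)=\delta_\mu(\mathcal F_\theta)$. This equation follows from each of the conditions 1, 2 and 3, and is to be taken as part of condition 4.

Take $N_0>qC$. The zero system shows that $\lambda_\mu\le0$, so condition 3 says that $\lambda_\mu(\theta)=0$. Then 3 implies 2, by Theorem 1.1 and Lemma 7.1. Clearly 2 implies 1, and 1 implies 4.

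Under condition 4, we have $\lambda_\mu(\theta_k)\ge h_\mu(\operatorname{coker}\phi_k)$. Since $\lambda_\mu$ is continuous and homogeneous, $\lambda_\mu(\theta)\ge0$. This is 3.

For the last assertion, let $\theta^1,\dots,\theta^c$ generate the monoid of integral points of $\mathcal C_\mu$. Put $\theta_0=N_0\sum\theta^j$. Every integral point of $\theta_0+\mathcal C_\mu$ has the form $\sum(N_0+k_j)\theta^j$ with $k_j\in\mathbb N$. We conclude by (1) and Lemma 7.1. □

In particular, semi-stability passes to limits in which the slope varies. Suppose that $\phi_k\in W_{\theta_k}$ is $\mu_k$-good, that $\mu_k\to\mu$, and that $\theta_k/|\theta_k|\to\theta/|\theta|$. Then $\theta$ has virtual slope $\mu$, and
$$|h_\mu(\operatorname{coker}\phi_k)|\le|\mu-\mu_k|\operatorname{rk}\mathcal F_{\theta_k}.$$
So condition 4 holds.

The polyhedrality of $\mathcal C_\mu$ also gives a restriction theorem that is uniform in the rank.

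**Corollary 7.2.** *Let $d\ge2$. There is a single smooth complete intersection curve $\Gamma\subset X$ with the following property. For every nonzero integral $\theta\in\mathcal C_\mu$ and every $N\ge N_0$, the generic cokernel in $W_{N\theta}$ restricts to a semi-stable (or zero) bundle on $\Gamma$.*

*Proof.* Choose a $\mu$-good morphism for each of the vectors $N\theta^j$ with $N_0\le N<2N_0$. Apply the Mehta–Ramanathan theorem [15, Theorem 7.2.1] to the direct sum of their cokernels. It gives a curve $\Gamma$ along which they are all locally free and semi-stable.

Every vector $N\theta$ as in the statement is a sum of the chosen vectors. So some $\phi\in W_{N\theta}$ restricts on $\Gamma$ to the inclusion of a subbundle with semi-stable quotient. This condition is open. □

### 7.2 Sums of line bundles on $\mathbb P^n$

Consider the morphisms
$$\bigoplus_{i\in I}\mathcal O(-i)^{a_i}\longrightarrow\bigoplus_{j\in J}\mathcal O(-j)^{b_j}$$
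on $\mathbb P^n$, where $I$ and $J$ are finite sets of integers. Put $R=\sum b_j$, and suppose that $R>\sum a_i$. The slope of the cokernel of an injective morphism is
$$\mu=\frac pq=\frac{\sum ia_i-\sum jb_j}{\sum b_j-\sum a_i}.$$
We assume that $k+\mu>0$ for all $k\in I\cup J$.

A coherent sheaf on $\mathbb P^n$ that is isomorphic to all its translates under $PGL_{n+1}$ is locally free, that is, it is a homogeneous bundle. Theorems 1.1 and 1.2 therefore give the following.

**Theorem 7.3.** *The following are equivalent.*

1. *Some multiple of $(a,b)$ is the vector of multiplicities of a resolution of a semi-stable sheaf.*
2. *For every $N>2q\sum a_i(i+\mu)$, the generic morphism with multiplicities $(Na,Nb)$ is injective and has semi-stable cokernel.*
3. *We have*
$$\sum_j b_j\,\delta_\mu(F'_j)\ \ge\ \sum_i a_i\,\delta_\mu(E'_i)$$
*for every $\mu$-system of homogeneous bundles in which the bundle attached to $\mathcal O(-k)$ has rank at most $1+qR(k+\mu)$.*

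*For fixed $I$, $J$ and $\mu$, finitely many systems of homogeneous bundles suffice for all $(a,b)$.*

For the bound in 2, note that $|h_\mu(\mathcal E_\theta)|=|h_\mu(\mathcal F_\theta)|=\sum a_i(i+\mu)$.

### 7.3 Examples of systems

**Example 1 (truncations).** On $\mathbb P^n$, fix an integer $k_0$. Attach to $\mathcal O(-k)$ its identity map if $k\ge k_0$, and the map to the zero sheaf otherwise. This is a $\mu$-system, and its inequality is
$$\sum_{i\ge k_0}a_i(i+\mu)\ \ge\ \sum_{j\ge k_0}b_j(j+\mu).$$
Conditions of this kind appear in [1] and [2].

**Example 2 (mutations).** On any $X$, let $G$ be a stable bundle of slope $<\mu$. For each bundle $L$ among the $E_i$ and $F_l$, let $M_L$ be the cokernel of the canonical map
$$L\longrightarrow G\otimes\operatorname{Hom}(L,G)^*.$$
Such cokernels are the sheaves that enter the mutations of [8, Chapter 5]. Let $L'$ be the inverse image of $M_L^{>\mu}$ in $G\otimes\operatorname{Hom}(L,G)^*$. The maps $L\to L'$ form a $\mu$-system.

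When the slopes of all the $M_L$ are $>\mu$, the inequality of this system is
$$\sum_l n_l\dim\operatorname{Hom}(F_l,G)\ \le\ \sum_i m_i\dim\operatorname{Hom}(E_i,G).$$
If the higher groups $\operatorname{Ext}^k(L,G)$ vanish, it reads $\chi(\operatorname{coker}\phi,G)\le0$ for injective $\phi$. For an exceptional bundle $G$ on $\mathbb P^2$, this is the form taken by the inequalities of [9].

I do not know whether, on $\mathbb P^n$ with $n\ge3$, the homogeneous bundles needed in Theorem 7.3 can all be obtained from line bundles by repeated mutations.
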